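\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,bbm,enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrability for Adler type operators]{A short proof of the integrability theorem for operators of Adler type}
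\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Sole, Kac and Valeri which attaches
a compatible (bi)Hamiltonian hierarchy of Lax equations
to the roots of a matrix pseudodifferential operator of Adler type.
The proof rests on a chain rule for the trace,
applied to the K\"ahler differential, to the flows, and to infinitesimal deformations of a root.
Neither skewsymmetry nor the Jacobi identity is needed,
even for the compatibility of the Lax equations.
The passage to generalized quasideterminants is reduced to one matrix computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

The present paper gives a short proof of the main theorem of De Sole, Kac and Valeri in \cite{DSKV16}.
Let $A$ be an invertible matrix pseudodifferential operator of \emph{Adler type}
with respect to a $\lambda$-bracket on a differential algebra $\mc V$.
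For every root $B$ of $A$, say $B^K=A$, consider the densities
$h_{n,B}=-\frac Kn\Res\tr B^n$.
The theorem \cite[Thm.5.1]{DSKV16} says that the functionals $\tint h_{n,B}$,
for all $n$ and all $B$, are in involution, and that they generate the compatible Lax equations
\begin{equation}\label{eq:intro}
\frac{dA}{dt_{n,B}}=\{\tint h_{n,B},A\}=[(B^n)_+,A]\,.
\end{equation}
The integrability scheme of \cite[Sec.6.3]{DSKV16} combines it with two further facts:
the Lenard--Magri relations hold for operators of bi-Adler type,
and such operators arise as generalized quasideterminants.
We prove all three statements, in Theorems \ref{thm:main}, \ref{thm:bi} and \ref{thm:quasi}.

For a monic operator whose coefficients are independent variables,
the theory goes back to Gelfand and Dickey \cite{GD76} and Adler \cite{Adl79}, see \cite{Dic03}.
There one inserts the variational derivative of $\tint h_{n,B}$ in the Adler map
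$X\mapsto A(XA)_+-(AX)_+A$, and one gets compatibility from the Zakharov--Shabat equations.
The same pattern underlies the $R$-matrix theory \cite{STS83,OR89}.
In the generality of \cite{DSKV16} this argument meets two obstacles.
First, $\mc V$ is arbitrary, so it has no variational derivatives,
and the $\lambda$-bracket on $\mc V$ need not be skewsymmetric.
Second, matrix roots are not rigid:
a derivation which kills $A$ need not kill $B$, and different roots need not commute.
Rigidity is what makes the monic scalar case work, cf.\ \cite{DSKV22a}.

The proof in \cite{DSKV16} therefore works with symbols.
It expands the $\lambda$-brackets of products, inverses and powers in each of the two arguments,
distinguishing the signs of $n$ and $K$ (2.3--2.6 and Lemma 5.6 there).
It then computes separate residues for the involution, the Lax equations and the Lenard--Magri relations.
Compatibility is deduced from the Jacobi identity for Adler type operators, proved in \cite{DSKV15}.
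The later extensions \cite{DSKV18,DSKV22b} are also formulated in the calculus of symbols;
see \cite{DSKV23} for a survey.

In our proof symbols occur only once, to rewrite the definition (Lemma \ref{lem:adler}).
The rest comes from the \emph{chain rule}
\begin{equation}\label{eq:intro2}
K\Tr\delta(B^n)=n\Tr(B^{n-K}\delta A)\,,
\end{equation}
which holds for every derivation $\delta$, and whose proof is one line for all signs of $n$ and $K$.
We apply it three times.
\begin{enumerate}[1.]
\item
If $\delta$ is the K\"ahler differential, we get the Lax equations and the Lenard--Magri relations.
This removes the first obstacle.
\item
If $\delta$ is a Lax flow, we get the involution.
\item
If $\delta A=0$, we find that $B+\eta\,\delta B$, where $\eta^2=0$,
is another root of $A$ with the same Hamiltonians as $B$, hence with the same flows.
This removes the second obstacle and gives compatibility, without the Jacobi identity.
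\end{enumerate}

Several ingredients are known.
The trace and the Adler map are from \cite{Adl79},
and the outline of steps 1 and 2 is the classical one recalled above.
Lemma \ref{lem:adler} reads backwards the computation by which the Adler identity
was obtained from the Adler map in \cite{DSKV15}.
The action of K\"ahler differentials in Section \ref{sec:2.3} is the value at $\lambda=0$
of the anchor map constructed, for Poisson vertex algebras, by De Sole, Liu and Valeri \cite[Thm.4.6]{DSLV25}.
The last step in the proof of compatibility is the usual zero curvature computation, cf.\ \cite{Dic03}.
Our contribution is to make the classical argument work in full generality.
We do not know of an earlier occurrence of step 3, or of the proof of Theorem \ref{thm:quasi}.
No result from the literature is assumed in Sections \ref{sec:2}--\ref{sec:5}.

Our statements differ from those of \cite{DSKV16} at two points, both concerning $n<0$.
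The factor $-K/|n|$ in $h_{n,B}$ must be $-K/n$,
and $n=-K$ must be excluded from the Lenard--Magri relations.
Appendix \ref{sec:app} shows that both changes are forced.

We work over a field $\mb F$ of characteristic $0$.
Statements of \cite{DSKV16} are numbered as in its arXiv version.

\section{Pseudodifferential operators, \texorpdfstring{$\lambda$}{lambda}-brackets and one-forms}\label{sec:2}

\subsection{Matrix pseudodifferential operators and their trace}\label{sec:2.1}

Differential algebras are commutative, associative and unital, with derivation $\partial$.
For such an algebra $\mc V$, let $\tint:\mc V\to\mc V/\partial\mc V$ be the quotient map,
and let $\Psi_N(\mc V)=\Mat_{N\times N}\mc V((\partial^{-1}))$, with the product determined by
$\partial^p\circ a=\sum_{s\geq0}\binom ps a^{(s)}\partial^{p-s}$.
For $X=\sum_px_p\partial^p$ we put
\[
X(z)=\sum_px_pz^p\,,\quad
X_+=\sum_{p\geq0}x_p\partial^p\,,\quad
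X_-=X-X_+\,,\quad
\Res X=x_{-1}\,.
\]
The adjoint of a scalar operator is $X^*=\sum_p(-\partial)^p\circ x_p$.
A derivation of $\mc V$ commuting with $\partial$, applied to the coefficients,
is a derivation of $\Psi_N(\mc V)$ commuting with $X\mapsto X_\pm$.

The \emph{Adler trace} is $\Tr X=\tint\Res\tr X$. It is cyclic, also for rectangular factors:
\begin{equation}\label{eq:cyclic}
\Tr(XY)=\Tr(YX)\,.
\end{equation}
It is enough to check this for $X=a\partial^p$ and $Y=b\partial^q$.
Put $s=p+q+1$. Both residues vanish if $s<0$.
Otherwise they are $\binom psab^{(s)}$ and $\binom qsba^{(s)}$,
and these agree modulo $\partial\mc V$ because $\binom qs=(-1)^s\binom ps$.

\subsection{\texorpdfstring{$\lambda$}{lambda}-brackets}\label{sec:2.2}

A $\lambda$-\emph{bracket} on $\mc V$ is a bilinear map
$\{\cdot\,_\lambda\,\cdot\}:\mc V\times\mc V\to\mc V[\lambda]$ such that
\begin{align}
\{\partial a_\lambda b\}&=-\lambda\{a_\lambda b\}\,,
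&\{ab_\lambda c\}&=\{a_{\lambda+\partial}c\}_\to b+\{b_{\lambda+\partial}c\}_\to a\,,
\label{eq:left}\\
\{a_\lambda\partial b\}&=(\lambda+\partial)\{a_\lambda b\}\,,
&\{a_\lambda bc\}&=\{a_\lambda b\}c+\{a_\lambda c\}b\,.
\label{eq:right}
\end{align}
Here $\{a_{\lambda+\partial}b\}_\to g=\sum_sc_s(\lambda+\partial)^sg$ if $\{a_\lambda b\}=\sum_sc_s\lambda^s$.
We set
\[
\{\tint h,a\}=\{h_\lambda a\}\big|_{\lambda=0}\,,\qquad
\{\tint h,\tint g\}=\tint\{\tint h,g\}\,.
\]
A \emph{Poisson vertex algebra} (PVA) is required, in addition, to satisfy
$\{b_\lambda a\}=-\{a_{-\lambda-\partial}b\}$ and
$\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}=\{\{a_\lambda b\}_{\lambda+\mu}c\}$.
We do not impose these two axioms.

If $\mc R$ is another differential algebra, the formula
\begin{equation}\label{eq:extend}
\{ar_\lambda bs\}=s\,\{a_{\lambda+\partial}b\}_\to r\,,\qquad a,b\in\mc V,\ r,s\in\mc R\,,
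\end{equation}
extends the $\lambda$-bracket to $\mc V\otimes\mc R$.
Each axiom in \eqref{eq:left}--\eqref{eq:right} follows at once from the same axiom on $\mc V$.

\subsection{The derivation attached to a one-form}\label{sec:2.3}

Let $\Omega$ be the module of K\"ahler differentials of $\mc V$.
It is the quotient of $\mc V\otimes\mc V$, where $g\otimes f$ is written $g\,df$,
by the relations $g\,d(f_1f_2)=gf_1\,df_2+gf_2\,df_1$.
Put $\partial(g\,df)=g'df+g\,df'$.
Then $\mc V\oplus\Omega$, with $\Omega\cdot\Omega=0$, is a differential algebra,
and $d:\mc V\to\mc V\oplus\Omega$ is a derivation commuting with $\partial$.
Applied to the coefficients, it gives a derivation $d:\Psi_N(\mc V)\to\Psi_N(\mc V\oplus\Omega)$,
and $\Tr(X\,dY)\in\Omega/\partial\Omega$ for $X,Y\in\Psi_N(\mc V)$.

Given a $\lambda$-bracket, we define $\{\omega,a\}\in\mc V$, for $\omega\in\Omega/\partial\Omega$ and $a\in\mc V$, by
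\begin{equation}\label{eq:anchor}
\{\tint g\,df,a\}=\{f_\partial\,a\}_\to g\,.
\end{equation}
By the second axiom in \eqref{eq:left} this formula respects the relations of $\Omega$,
and by the first one it kills $\partial\Omega$.
By \eqref{eq:right}, $\{\omega,\cdot\}$ is a derivation of $\mc V$ commuting with $\partial$.
Taking $g=1$, we get
\begin{equation}\label{eq:exact}
\{\tint dh,\cdot\}=\{\tint h,\cdot\}\,.
\end{equation}

\section{Operators of Adler type and the Adler map}\label{sec:3}

\begin{definition}[\cite{DSKV15,DSKV16}]\label{def:adler}
An operator $A\in\Psi_N(\mc V)$ is of \emph{Adler type} with respect to a $\lambda$-bracket on $\mc V$ if,
for all $i,j,h,k$,
\begin{equation}\label{eq:adler}
\begin{split}
\{A_{ij}(z)_\lambda A_{hk}(w)\}
&=A_{hj}(w+\lambda+\partial)\,\iota_z(z-w-\lambda-\partial)^{-1}(A_{ik})^*(\lambda-z)\\
&\quad-A_{hj}(z)\,\iota_z(z-w-\lambda-\partial)^{-1}A_{ik}(w)\,.
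\end{split}
\end{equation}
Here $\iota_z(z-x)^{-1}=\sum_{s\geq0}z^{-s-1}x^s$,
all expansions are in non-negative powers of $\lambda$ and $\partial$,
and $\partial$ acts on the coefficients to its right.
\end{definition}

Clearly, an operator of Adler type remains so after an extension \eqref{eq:extend}.

\begin{lemma}\label{lem:adler}
If $A\in\Psi_N(\mc V)$ is of Adler type, then, for all $X\in\Psi_N(\mc V)$,
\begin{equation}\label{eq:map}
\{\Tr(X\,dA),A\}=A(XA)_+-(AX)_+A\,.
\end{equation}
Conversely, $A$ is of Adler type if \eqref{eq:map} holds over $\mc V\otimes\mb F[f,f',f'',\dots]$,
where $f$ is a new differential variable.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:map} are additive in $X$, and they vanish when $\ord X+\ord A<-1$.
So it suffices to consider $X=E_{ji}\partial^p\circ f$,
where $E_{ji}$ is a matrix unit, $p\in\mb Z$ and $f\in\mc V$. In this case
\[
\Tr(X\,dA)=\Tr(dA\,X)=\tint f\,d\big(\Res_zz^pA_{ij}(z)\big)\,.
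\]
By \eqref{eq:anchor}, the symbol of the $(h,k)$ entry of the LHS of \eqref{eq:map}
is thus obtained from the LHS of \eqref{eq:adler} in two steps:
replace each $\lambda^s$ by $f^{(s)}$, then apply $\Res_zz^p$.

Let us do the same to the RHS of \eqref{eq:adler}.
The first step turns $\lambda+\partial$ into $\partial$, so it gives the symbol, in the variable $w$, of
\[
A_{hj}\circ\iota_z(z-\partial)^{-1}\circ g(z)-A_{hj}(z)\,\iota_z(z-\partial)^{-1}\circ fA_{ik}\,,
\]
where $g(z)=(A_{ik})^*(\partial-z)f\in\mc V((z^{-1}))$.
Write $Y=\partial^p\circ fA_{ik}$ as $\sum_q\partial^q\circ y_q$.
Taking adjoints shows that $\sum_qy_qz^q=Y^*(-z)=z^pg(z)$.
Since $\Res_zz^q\iota_z(z-\partial)^{-1}=(\partial^q)_+$, the second step gives
\[
A_{hj}(\partial^p\circ fA_{ik})_+-(A_{hj}\partial^p)_+\circ fA_{ik}\,.
\]
This is the $(h,k)$ entry of the RHS of \eqref{eq:map}.

For the converse, note that if $f$ is a new variable and $p$ runs over $\mb Z$,
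the two steps lose no information.
\end{proof}

\section{The hierarchy attached to an operator of Adler type}\label{sec:4}

A \emph{root} of an invertible $A\in\Psi_N(\mc V)$ is an operator $B\in\Psi_N(\mc V)$,
together with an integer $K\neq0$, such that $B^K=A$. A root is invertible, and we put
\begin{equation}\label{eq:hn}
h_{n,B}=-\frac Kn\Res\tr B^n\quad(n\in\mb Z,\ n\neq0)\,,\qquad h_{0,B}=0\,.
\end{equation}
Let $\mc V_1\subset\mc V$ be the differential subalgebra generated by the coefficients of the entries of $A$.

\begin{theorem}[{\cite[Thm.5.1]{DSKV16}}]\label{thm:main}
Let $\mc V$ be a differential algebra with a $\lambda$-bracket,
and let $A\in\Psi_N(\mc V)$ be invertible and of Adler type.
For all roots $B,C$ of $A$ and all $m,n\in\mb Z$ the following hold.
\begin{enumerate}[(a)]
\item
The Hamiltonian equations have the Lax form
\begin{equation}\label{eq:lax}
\frac{dA}{dt_{n,B}}:=\{\tint h_{n,B},A\}=[(B^n)_+,A]\,.
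\end{equation}
\item
$\{\tint h_{m,B},\tint h_{n,C}\}=0$.
In other words, each $\tint h_{n,C}$ is an integral of motion of all the equations \eqref{eq:lax}.
\item
The equations \eqref{eq:lax} are compatible:
the commutator of the derivations $\{\tint h_{m,B},\cdot\}$ and $\{\tint h_{n,C},\cdot\}$ vanishes on $\mc V_1$.
If $\mc V$ is a PVA, it vanishes on $\mc V$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pva}
The $\lambda$-bracket makes $\mc V_1$ a PVA \cite[Lem.4.1]{DSKV15},
which justifies the word ``Hamiltonian''. We never use this fact.
As in \cite{DSKV16}, the theorem makes no claim about the linear independence of the $\tint h_{n,B}$.
\end{remark}

The proof depends on the following chain rule.

\begin{lemma}\label{lem:chain}
Let $\mc V\subset\mc W$ be differential algebras, and let $\delta:\Psi_N(\mc V)\to\Psi_N(\mc W)$ be a derivation.
If $B\in\Psi_N(\mc V)$ is invertible and $A=B^K$, then
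\[
K\Tr\delta(B^n)=n\Tr(B^{n-K}\delta A)\qquad\text{for all }n\in\mb Z\,.
\]
\end{lemma}
\begin{proof}
Put $\chi(p)=\Tr(B^{n-p}\delta(B^p))$.
By the Leibniz rule and \eqref{eq:cyclic}, $\chi(p+q)=\chi(p)+\chi(q)$.
Hence $K\chi(n)=n\chi(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For $n=0$ both sides vanish. For $n\neq0$, Lemma \ref{lem:chain} with $\delta=d$ gives
\begin{equation}\label{eq:gradient}
\tint dh_{n,B}=\Tr(X\,dA)\,,\qquad X=-B^{n-K}\,.
\end{equation}
Since $XA=AX=-B^n$, equations \eqref{eq:exact} and \eqref{eq:map} give \eqref{eq:lax}.

(b) Let $C^{K'}=A$ and $n\neq0$. By (a) and Lemma \ref{lem:chain} with $\delta=\{\tint h_{m,B},\cdot\}$,
\[
\{\tint h_{m,B},\tint h_{n,C}\}=-\Tr\big(C^{n-K'}[(B^m)_+,A]\big)\,.
\]
This is zero by \eqref{eq:cyclic}, because $C$ commutes with $A$.

(c) We first show that, for every derivation $\delta$ of $\Psi_N(\mc V)$,
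every root $B$ and every $n\in\mb Z$,
\begin{equation}\label{eq:rigid}
\delta A=0\quad\Longrightarrow\quad[(\delta(B^n))_+,A]=0\,.
\end{equation}
Extend the $\lambda$-bracket by \eqref{eq:extend} to $\mc V\otimes\mb F[\eta]/(\eta^2)$, where $\partial\eta=0$.
The map $1+\eta\delta$ is an algebra homomorphism fixing $A$.
Therefore $\widetilde B=B+\eta\,\delta B$ is again a $K$-th root of $A$,
and $\widetilde B^n=B^n+\eta\,\delta(B^n)$.
By Lemma \ref{lem:chain}, $\Tr\delta(B^n)=0$, so $\tint h_{n,\widetilde B}=\tint h_{n,B}$.
By (a), the RHS of \eqref{eq:lax} is then the same for $\widetilde B$ and for $B$. This is \eqref{eq:rigid}.

Now put $P=B^m$ and $Q=C^n$, and let $D,D'$ be the two derivations in the statement.
Thus $DA=[P_+,A]=-[P_-,A]$ and $D'A=[Q_+,A]$, which gives
\[
[D,D']A=[Z,A]\,,\qquad Z=DQ_+-D'P_++[Q_+,P_+]\,.
\]
The derivations $\delta=D+\ad P_-$ and $\delta'=D'-\ad Q_+$ both kill $A$.
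Since $[P_-,Q_-]_+=0$, we have
\[
(\delta Q)_+-(\delta'P)_+=DQ_+-D'P_++[P_-,Q_+]_++[Q_+,P]_+=Z\,.
\]
So $[Z,A]=0$ by \eqref{eq:rigid}.
The derivation $[D,D']$ commutes with $\partial$ and kills the coefficients of $A$, hence it kills $\mc V_1$.
Finally, if $\mc V$ is a PVA, its Jacobi identity at $\lambda=\mu=0$ says that $[D,D']$
is the derivation attached to $\{\tint h_{m,B},\tint h_{n,C}\}$, which is zero by (b).
\end{proof}

\section{Operators of bi-Adler type and quasideterminants}\label{sec:5}

\subsection{The Lenard--Magri relations}\label{sec:5.1}

Let $\{\cdot\,_\lambda\,\cdot\}_0$ and $\{\cdot\,_\lambda\,\cdot\}_1$ be two $\lambda$-brackets on $\mc V$,
and let $S\in\Mat_{N\times N}\mb F$.
Following \cite{DSKV16}, we call $A\in\Psi_N(\mc V)$ of $S$-\emph{Adler type} if, for each $\epsilon\in\mb F$,
the operator $A+\epsilon S$ is of Adler type with respect to
$\{\cdot\,_\lambda\,\cdot\}_0+\epsilon\{\cdot\,_\lambda\,\cdot\}_1$.
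For $S=\id_N$ we call it of \emph{bi-Adler type}.

\begin{theorem}[{\cite[Thm.6.4]{DSKV16}}]\label{thm:bi}
Let $A\in\Psi_N(\mc V)$ be invertible and of bi-Adler type, and let $B$ be a $K$-th root of $A$. Then
\begin{equation}\label{eq:LM}
\{\tint h_{n,B},A\}_0=\{\tint h_{n+K,B},A\}_1=[(B^n)_+,A]\,,\qquad n\in\mb Z,\ n\neq-K\,.
\end{equation}
These bi-Hamiltonian equations, for all $n$ and $B$, are compatible on $\mc V_1$.
The functionals $\tint h_{n,C}$, for all $n\in\mb Z$ and all roots $C$, are integrals of motion,
and they are in involution with respect to both $\lambda$-brackets.
\end{theorem}
\begin{proof}
Let $n\neq0$. Since $d(A+\epsilon\id_N)=dA$, we can apply \eqref{eq:map} to $A+\epsilon\id_N$,
with the same $X$ as in \eqref{eq:gradient}. The result is
\[
\{\tint h_{n,B},A\}_0+\epsilon\{\tint h_{n,B},A\}_1=[(B^n+\epsilon B^{n-K})_+,A]\,.
\]
The coefficient of $\epsilon$, with $n$ shifted by $K$, and \eqref{eq:lax} give \eqref{eq:LM}.
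The proofs of Theorem \ref{thm:main}(b), and of (c) on $\mc V_1$, used only one property of the two derivations:
they commute with $\partial$ and act on $A$ by Lax equations.
So they apply to the derivations attached to either bracket.
\end{proof}

\begin{remark}\label{rem:noninv}
Theorems \ref{thm:main} and \ref{thm:bi} also hold for non-invertible $A$,
if one considers only the $h_{n,B}$ with $n\geq K\geq1$ (cf.\ \cite[Rem.5.3, 6.5]{DSKV16}).
In Lemma \ref{lem:chain} one restricts $\chi$ to $1\leq p\leq n$, and nothing else changes.
\end{remark}

\subsection{Generalized quasideterminants}\label{sec:5.2}

Let $I\in\Mat_{N\times M}\mb F$ and $J\in\Mat_{M\times N}\mb F$.
The \emph{generalized quasideterminant} of $A\in\Psi_N(\mc V)$ is
$|A|_{IJ}=(JA^{-1}I)^{-1}\in\Psi_M(\mc V)$, when both inverses exist.
The next theorem replaces the use of Proposition 3.7, Theorem 4.5 and Proposition 4.6 of \cite{DSKV16}
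in the integrability scheme. It does not require $A+\epsilon IJ$ to be invertible.

\begin{theorem}\label{thm:quasi}
Suppose that $L=|A|_{IJ}$ exists, and let $\epsilon\in\mb F$.
If $A_\epsilon=A+\epsilon IJ$ is of Adler type with respect to a $\lambda$-bracket, then so is $L_\epsilon=L+\epsilon\id_M$.
In particular, if $A$ is of $S$-Adler type and $S=IJ$, then $L$ is of bi-Adler type.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:adler}, it suffices to adjoin a differential variable to $\mc V$
and to deduce \eqref{eq:map} for $L_\epsilon$ from \eqref{eq:map} for $A_\epsilon$.
Put $U=LJA^{-1}$ and $T=A^{-1}IL$. Then
\[
UI=JT=\id_M\,,\qquad UA_\epsilon=L_\epsilon J\,,\qquad A_\epsilon T=IL_\epsilon\,.
\]
Differentiating the two inverses in the definition of $L$, we get
$\delta L=U(\delta A)T$, both for $\delta=d$ and for $\delta=\{\omega,\cdot\}$.
For any $M\times M$ operator $Y$, it follows that $\Tr(Y\,dL)=\Tr(X\,dA)$ with $X=TYU$. Hence
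\begin{align*}
\{\Tr(Y\,dL_\epsilon),L_\epsilon\}
&=U\big(A_\epsilon(XA_\epsilon)_+-(A_\epsilon X)_+A_\epsilon\big)T\\
&=L_\epsilon J\,(TYL_\epsilon J)_+\,T-U\,(IL_\epsilon YU)_+\,IL_\epsilon\\
&=L_\epsilon(YL_\epsilon)_+-(L_\epsilon Y)_+L_\epsilon\,.
\end{align*}
In the last step we moved the constant matrices $I$ and $J$ through $(\,\cdot\,)_+$
and used $UI=JT=\id_M$.
\end{proof}

Since $L$ is invertible by construction, Theorems \ref{thm:main} and \ref{thm:bi} apply to it.
This is the scheme of \cite[Sec.6.3]{DSKV16}.

\appendix

\section{The two changes for negative \texorpdfstring{$n$}{n}}\label{sec:app}

Let $\mc V$ be the algebra of differential polynomials in $u_{-1},u_{-2},\dots$, with $u_{-1}$ inverted,
and let $A=\sum_{j\leq-1}u_j\partial^j$.
The RHS of \eqref{eq:adler} for $A_\epsilon=A+\epsilon$ is affine in $\epsilon$,
since the terms in $\epsilon^2$ cancel, and it contains only negative powers of $z$.
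It also contains only negative powers of $w$.
This follows from the proof of Lemma \ref{lem:adler}, because
\[
A_\epsilon(XA_\epsilon)_+-(A_\epsilon X)_+A_\epsilon=(A_\epsilon X)_-A_\epsilon-A_\epsilon(XA_\epsilon)_-
\]
has negative order.
So \eqref{eq:adler} prescribes polynomials $\{{u_i}_\lambda u_j\}_0$ and $\{{u_i}_\lambda u_j\}_1$.
Any such values on the generators extend to $\lambda$-brackets on $\mc V$,
by the Master Formula \cite[Thm.1.15]{BDSK09}. With respect to them, $A$ is of bi-Adler type.

Write $A^{-1}=v_1\partial+v_0+v_{-1}\partial^{-1}+\dots$.
Then $v_1v_{-1}=-u_{-3}/u_{-1}^3$ plus terms involving only $u_{-1}$, $u_{-2}$ and their derivatives, so
\[
\Res\,[(A^{-1})_+,A^{-1}]=(v_1v_{-1})'\neq0\,.
\]
Hence $[(A^{-1})_+,A]\neq0$. Now take $B=A$, $K=1$ and $n=-1$.
Replacing $n$ by $|n|$ in the denominator of \eqref{eq:hn} would change the sign of one side of \eqref{eq:lax},
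and both sides are non-zero.
Moreover, \eqref{eq:LM} fails for this value $n=-K$, since $h_{0,B}=0$.

\end{document}
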